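\documentclass[12pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\om}{\omega}
\newcommand{\ay}{\operatorname{aY}}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Clocks on the circle: a short proof of the duality between M\"obius structures and timed causal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buyalo proved that monotone M\"obius structures on the circle correspond bijectively to timed causal spaces, a class of spacetimes modelled on de Sitter 2-space, and that corresponding objects have the same automorphisms. We give a short, self-contained proof. Each of the two structures attaches to a pair of points of the circle a real function, which we call a clock, and two structures correspond when their clocks agree. One three-term identity allows us to read a semi-metric directly off the clocks of a spacetime.
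\end{abstract}

\noindent{\small{\bf Keywords:} M\"obius structures, cross-ratio, timed causal spaces, de Sitter space}

\medskip

\noindent{\small{\bf Mathematics Subject Classification:} 51B10, 53C50}

\section{Introduction}

A geodesic of the hyperbolic plane $\hyp^2$ is determined by its two ends on the absolute $S^1$. The space of all geodesics is de Sitter 2-space, taken modulo the antipodal map, and its Lorentz geometry can be expressed through the cross-ratio on $S^1$. A timelike line consists of the pairs of points harmonic to a given pair, and the time along it is the logarithm of a cross-ratio.

Buyalo \cite{Bu2} showed that this correspondence does not depend on the presence of symmetries. He introduced a class $\cM$ of {\em monotone} M\"obius structures on the circle and a class $\cT$ of spacetimes called {\em timed causal spaces}. Their definitions are recalled in sect.~\ref{sect:timed} and sect.~\ref{sect:monotone}. The purpose of this note is a new proof of his main result, \cite[Theorem~1.1]{Bu2}.

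\begin{thm}\label{thm:main}
There is a bijection $\wh T:\cM\to\cT$, with inverse $\wh M:\cT\to\cM$, which is natural in the sense that it commutes with the homeomorphisms of the circle. For every $M\in\cM$, letting a map of the circle act on pairs of points gives an isomorphism from the automorphism group of $M$ onto that of $\wh T(M)$.
\end{thm}

The difficult direction is from $\cT$ to $\cM$. In \cite{Bu2}, the times are first arranged into a sub-M\"obius structure, which is an $S_4$-equivariant vector function of 4-tuples. Two linear equations in fifteen times attached to a 5-tuple are then verified. The existence of a semi-metric is deduced from the criterion \cite[Theorem~3.4]{Bu1}, whose $S_5$-symmetry is studied in \cite{Bu4}. Further arguments identify the harmonic pairs and the balls of the resulting structure. We know of no other earlier proof.

We work instead with functions of one variable, called {\em clocks}. In a timed causal space, the clock of two points $x,y\in S^1$ is the time coordinate on the timelike line with these ends (Lemma~\ref{lem:time_clock}). In a M\"obius structure, it is the function $z\mapsto\ln(|xz|/|yz|)$. The two axioms of a monotone structure say exactly that these functions are clocks (Lemma~\ref{lem:monotone_clock}). Common perpendiculars exist and are unique because an increasing and a decreasing curve cross once (Lemma~\ref{lem:perp}). For the difficult direction, we prove a three-term identity by moving one point until the 4-tuple becomes harmonic (Lemma~\ref{lem:three_term}). The required semi-metric is then the exponential of suitably normalized clocks (Proposition~\ref{pro:T_to_M}). Sub-M\"obius structures do not appear, and no result from the literature is used in the proof.

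The maps themselves are Buyalo's. So are the use of a ball about the other end point in Lemma~\ref{lem:monotone_clock} and the use of light lines to study automorphisms. For common perpendiculars, \cite{Bu2} combines a fixed point argument with a separate uniqueness argument, which is credited to V.~Schroeder in \cite{Bu3}. Schroeder's appendix to \cite{Bu2} also shows that a certain quantity is constant along an arc, as we do in Lemma~\ref{lem:three_term}, but it starts from the M\"obius structure supplied by the original proof. Treating a cross-ratio as a symmetric cocycle is standard, see \cite{Ot}, \cite{Ha}. The three-term expression is an additive form of the triple ratio of \cite{La}, and its vanishing is a familiar axiom for cross-ratios, see e.g.\ \cite{BF}. Semi-metrics are recovered from abstract cross-ratios by other formulas in \cite{Bu1}, see also \cite{IM}.

\section{Timed causal spaces and their clocks}
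\label{sect:timed}

\subsection{Events}

Let $X=S^1$. An {\em event} is a two-point subset of $X$, and $\ay$ is the set of events. Two events {\em separate} each other if the points of one lie on different open arcs bounded by the other. Otherwise they are in the {\em causal relation}, which is {\em strong} if they are also disjoint. Of the three splittings of four distinct points into two events, exactly one is separating.

The events containing a point $x$ form the {\em light line} $p_x$. An event $b$ is {\em between} events $a$ and $c$ if one of the two closed arcs bounded by $b$ contains $a$ and the other contains $c$. In \cite{Bu2} this is written $a\le b\le c$.

\subsection{Axioms for timed causal spaces}

A {\em timed causal space} is a triple $T=(\ay,\cH,t)$, where $\cH$ is a family of subsets of $\ay$, the {\em timelike lines}, and $t$ is a function of two events, the {\em time}. The timelike lines are subject to the following axioms.
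\begin{itemize}
\item[(h1)] A timelike line $h_e$ is assigned to each event $e$, and there are no other timelike lines.
\item[(h2)] The events of $h_e$ separate $e$.
\item[(h3)] No two events of $h_e$ separate each other.
\item[(h4)] Each $z\in X\sm e$ belongs to exactly one event of $h_e$, denoted $z_e$.
\item[(h5)] $a\in h_e$ implies $e\in h_a$.
\item[(h6)] Two distinct events lie on at most one timelike line.
\end{itemize}
The axioms for the time are these.
\begin{itemize}
\item[(t1)] $t(a,b)\ge0$ is defined exactly for $a,b$ in the causal relation.
\item[(t2)] $t(a,b)=0$ exactly when $a$, $b$ lie on a light line, i.e., $a\cap b\ne\emptyset$.
\item[(t3)] $t(a,b)=t(b,a)$.
\item[(t4)] (a) If $a,b,c\in h_e$ and $b$ is between $a$ and $c$, then $t(a,c)=t(a,b)+t(b,c)$.

(b) If $a\in h_e$ and $s>0$, then each closed arc bounded by $a$ contains an event $b\in h_e$ with $t(a,b)=s$.
\item[(t5)] If $e=\{x,y\}$ and $d=\{z,u\}$ are in the strong causal relation, then $t(z_e,u_e)=t(x_d,y_d)$.
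\item[(t6)] If $\{z,u\}\in h_{\{x,y\}}$, then $t(y_a,u_a)=t(y_b,z_b)$ for $a=\{x,z\}$, $b=\{x,u\}$.
\end{itemize}
The set of timed causal spaces is $\cT$. An {\em automorphism} of $T$ is a bijection $g$ of $\ay$ that takes timelike lines to timelike lines and satisfies $t(g(a),g(b))=t(a,b)$ whenever the right hand side is defined. By (h2) and (h4), the line $h_e$ determines $e$ as the set of points that belong to none of its events.

\subsection{Clocks}

Given distinct $x,y\in X$, we order each of the two open arcs bounded by them in the direction from $x$ to $y$. Then
\begin{equation}\label{eq:order}
u<z\ \text{on one of these arcs}\iff\{x,z\}\ \text{separates}\ \{y,u\}.
\end{equation}

\begin{definition}
A {\em clock from $x$ to $y$} is a function $X\sm\{x,y\}\to\R$ whose restriction to each of the two arcs is an increasing bijection onto $\R$.
\end{definition}

A clock is continuous, and its negative is a clock from $y$ to $x$. Its level sets are events that separate $\{x,y\}$, and distinct level sets are in the strong causal relation. One level set is between two others exactly when the same is true of the corresponding values.

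\begin{lem}\label{lem:time_clock}
Let $T\in\cT$ and $e=\{x,y\}$. There is a clock $\theta_{xy}$ from $x$ to $y$, unique up to an additive constant, whose level sets are the events of $h_e$ and for which
\begin{equation}\label{eq:time_clock}
t(z_e,u_e)=|\theta_{xy}(z)-\theta_{xy}(u)|,\qquad z,u\in X\sm e.
\end{equation}
\end{lem}

\begin{proof}
By (h2) and (h4), the map $z\mapsto z_e$ is a bijection from each of the two arcs onto $h_e$. The two resulting orders on $h_e$ agree, since two events ordered in opposite ways would separate each other, contrary to (h3). Betweenness in this order is betweenness of events.

Fix $o\in h_e$, and put $\theta(a)=t(o,a)$ for $a\ge o$ and $\theta(a)=-t(o,a)$ for $a<o$. By (t3) and (t4a), $\theta(b)-\theta(a)=t(a,b)$ for $a<b$. This is positive by (t2), because distinct events of $h_e$ are disjoint. By (t4b), $\theta$ takes all real values. Thus $\theta_{xy}(z)=\theta(z_e)$ is the required clock. It is unique up to a constant, because its level sets and its increments along an arc are prescribed.
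\end{proof}

We call the functions $\theta_{xy}$ the {\em clocks of $T$}.

\section{From M\"obius structures to timed causal spaces}
\label{sect:monotone}

\subsection{Axioms for monotone M\"obius structures}

A {\em semi-metric} on $X$ is a symmetric function $(x,y)\mapsto|xy|\in[0,\infty]$ that vanishes exactly on the diagonal. Its values are finite, except that there may be one {\em infinitely remote} point $\om$, with $|x\om|=\infty$ for all $x\ne\om$. The (logarithmic) {\em cross-ratio} of four distinct points is
$$\langle x,y;z,u\rangle=\ln\frac{|xz|\cdot|yu|}{|xu|\cdot|yz|}.$$
Infinite factors cancel here. Equivalently, an infinite distance is read as $1$, and we use this convention in all products and quotients of distances.

A {\em M\"obius structure} $M$ is an equivalence class of semi-metrics, two of them being equivalent if their cross-ratios agree. Its {\em automorphisms} are the bijections of $X$ that preserve cross-ratios. The {\em $M$-topology} is generated by the open balls, with finite centers, of those semi-metrics of $M$ that have an infinitely remote point. The structure is {\em monotone}, $M\in\cM$, if
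\begin{itemize}
\item[(T)] the $M$-topology is the usual topology of the circle;
\item[(M)] $|xz|\cdot|yu|>\max\{|xu|\cdot|yz|,\,|xy|\cdot|zu|\}$ whenever $\{x,z\}$ separates $\{y,u\}$.
\end{itemize}

\subsection{Monotonicity in terms of clocks}

Let $M$ be any M\"obius structure on $X$. We fix a semi-metric from $M$ and put
$$\tau_{xy}(z)=\ln\frac{|xz|}{|yz|},\qquad\text{so that}\qquad
\langle x,y;z,u\rangle=\tau_{xy}(z)-\tau_{xy}(u).$$
Hence another choice of the semi-metric changes $\tau_{xy}$ by a constant, and the functions $\tau_{xy}$ determine $M$.

Every $y\in X$ is infinitely remote for some semi-metric of $M$, for example for the inversion $(v,w)\mapsto|vw|/(|vy|\cdot|wy|)$. In any such semi-metric, the logarithm of the distance from $x$ is $\tau_{xy}$ plus a constant. The balls generating the $M$-topology are therefore the sets
$$B_{xy}(r)=\{x\}\cup\{z\in X\sm\{x,y\}:\tau_{xy}(z)<r\},\qquad x\ne y,\ r\in\R.$$

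\begin{lem}\label{lem:monotone_clock}
$M$ is monotone if and only if every $\tau_{xy}$ is a clock from $x$ to $y$.
\end{lem}

\begin{proof}
The inequality $\tau_{xy}(z)>\tau_{xy}(u)$ means that $|xz|\cdot|yu|>|xu|\cdot|yz|$, and the other inequality in (M) is obtained by interchanging $y$ and $u$. So by (\ref{eq:order}), Axiom~(M) says exactly that every $\tau_{xy}$ is strictly increasing on both arcs.

If (T) holds and $\tau_{xy}$ omits a value $r$ on one of the arcs, then the closure of that arc is covered by the disjoint open sets $B_{xy}(r)\ni x$ and $B_{yx}(-r)\ni y$. This contradicts its connectedness. Conversely, if all $\tau_{xy}$ are clocks, then the sets $B_{xy}(r)$ are open arcs that shrink to $x$ as $r\to-\infty$, which gives (T).
\end{proof}

For $M\in\cM$ we call the functions $\tau_{xy}$ the {\em clocks of $M$}. For $e=\{x,y\}$ we write $\tau_e$ for $\tau_{xy}$ when the sign does not matter.

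\subsection{Common perpendiculars}

Let $M\in\cM$. We write $a\perp e$, and call these events {\em harmonic} or {\em perpendicular}, if $a$ is a level set of $\tau_e$. This relation is symmetric because $\langle x,y;z,u\rangle=\langle z,u;x,y\rangle$.

\begin{lem}\label{lem:perp}
Two events $a$, $b$ in the strong causal relation have exactly one common perpendicular.
\end{lem}

\begin{proof}
Let $a=\{x,y\}$ and $b=\{z,u\}$, where $x,y,z,u$ are in cyclic order. Let $I$ be the open arc from $x$ to $y$ that misses $b$, and $J$ the open arc from $u$ to $z$ that misses $a$. A common perpendicular separates both $a$ and $b$, so it has the form $\{v,w\}$ with $v\in I$, $w\in J$. Such a pair is a common perpendicular exactly when each of the functions
$$\varphi=\tau_{xy}+\tau_{uz},\qquad\psi=\tau_{xy}-\tau_{uz}=\tau_{xu}+\tau_{zy}$$
takes equal values at $v$ and $w$.

The clocks $\tau_{xy}$, $\tau_{uz}$ increase along both $I$ and $J$. The clocks $\tau_{xu}$, $\tau_{zy}$ increase along $I$ and decrease along $J$. Hence $\varphi$ increases on both arcs, while $\psi$ increases on $I$ and decreases on $J$. On each of the arcs, one of $\tau_{xy}$, $\tau_{uz}$ takes all real values and the other is bounded, so $\varphi$ and $\psi$ map each arc homeomorphically onto $\R$. Thus $(\varphi,\psi)$ maps $I$ bijectively onto the graph of an increasing homeomorphism of $\R$, and $J$ onto the graph of a decreasing one. These graphs meet in exactly one point.
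\end{proof}

\subsection{Timelike lines and time}

\begin{pro}\label{pro:M_to_T}
For every $M\in\cM$ there is a unique timed causal space $\wh T(M)$ with the same clocks as $M$, up to additive constants.
\end{pro}

\begin{proof}
The definitions are forced. By Lemma~\ref{lem:time_clock}, we must put $h_e=\{a\in\ay:a\perp e\}$ and
\begin{equation}\label{eq:time}
t(a,b)=|\tau_e(a)-\tau_e(b)|\qquad\text{for}\ a,b\in h_e,
\end{equation}
where $\tau_e(a)$ is the value of $\tau_e$ on the level set $a$. By (t2), we must put $t(a,b)=0$ if $a\cap b\ne\emptyset$. Distinct events of $h_e$ are in the strong causal relation, and by Lemma~\ref{lem:perp} two events in that relation lie on $h_e$ for exactly one $e$. So these rules define $t$ unambiguously on all pairs in the causal relation, and (h6), (t1) hold.

Axioms (h1)--(h4) hold because $\tau_e$ is a clock, and (h5) is the symmetry of $\perp$. The map $\tau_e:h_e\to\R$ is a bijection that preserves betweenness, so (\ref{eq:time}) gives (t2)--(t4). Finally, (\ref{eq:time}) says that $t(z_e,u_e)=|\langle x,y;z,u\rangle|$ for $e=\{x,y\}$. Hence (t5) and (t6) follow, respectively, from the identities
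$$\langle x,y;z,u\rangle=\langle z,u;x,y\rangle,\qquad
\langle x,y;z,u\rangle=\langle x,z;y,u\rangle-\langle x,u;y,z\rangle,$$
since $\langle x,y;z,u\rangle=0$ under the assumption of (t6).
\end{proof}

\section{From timed causal spaces to M\"obius structures}
\label{sect:inverse}

\subsection{The three-term identity}

We fix $T\in\cT$, and for four distinct points we put
$$[x,y;z,u]=\theta_{xy}(z)-\theta_{xy}(u).$$
This bracket changes sign when $z$ and $u$ are interchanged. The same is true for $x$ and $y$, because $\theta_{yx}=-\theta_{xy}+\mathrm{const}$ by the uniqueness in Lemma~\ref{lem:time_clock}. If $\{x,y\}$ and $\{z,u\}$ do not separate each other, then
\begin{equation}\label{eq:symmetry}
[x,y;z,u]=[z,u;x,y].
\end{equation}
Indeed, the absolute values agree by (t5) and (\ref{eq:time_clock}), and by (\ref{eq:order}) each side is positive exactly when $\{x,z\}$ separates $\{y,u\}$.

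\begin{lem}\label{lem:three_term}
Any four distinct points satisfy (\ref{eq:symmetry}) and
\begin{equation}\label{eq:three_term}
[x,y;z,u]+[x,z;u,y]+[x,u;y,z]=0.
\end{equation}
\end{lem}

\begin{proof}
To prove (\ref{eq:three_term}), we permute $y,z,u$ cyclically so that $\{x,y\}$ separates $\{z,u\}$. We keep $x,y,u$ fixed and let $z$ run over the open arc $I$ bounded by $x,y$ that does not contain $u$. Denote the left hand side of (\ref{eq:three_term}) by $S(z)$. Its middle term equals $[u,y;x,z]$ by the known case of (\ref{eq:symmetry}). Hence for distinct $z,w\in I$ we have
\begin{align*}
S(z)-S(w)&=[x,y;z,w]-[u,y;z,w]-[x,u;z,w]\\
&=[z,w;x,y]-[z,w;u,y]-[z,w;x,u]=0.
\end{align*}
In the second line, (\ref{eq:symmetry}) applies because $\{z,w\}$ separates no two of the points $x,y,u$, and then the values of $\theta_{zw}$ cancel. Thus $S$ is constant on $I$.

Now take the point $z\in I$ with $\{z,u\}\in h_{\{x,y\}}$. Then $[x,y;z,u]=0$. The numbers $[x,z;y,u]$ and $[x,u;y,z]$ are positive by (\ref{eq:order}), and so they are equal by (t6) and (\ref{eq:time_clock}). Thus $S(z)=0$, which proves (\ref{eq:three_term}).

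It remains to prove (\ref{eq:symmetry}) when $\{x,y\}$ separates $\{z,u\}$. The other two splittings are then not separating, so (\ref{eq:three_term}) and the known case of (\ref{eq:symmetry}) give
$$[x,y;z,u]=[x,z;y,u]-[x,u;y,z]=[z,x;u,y]-[z,y;u,x]=[z,u;x,y].\qedhere$$
\end{proof}

\subsection{The semi-metric}

\begin{pro}\label{pro:T_to_M}
For every $T\in\cT$ there is a unique monotone M\"obius structure $\wh M(T)$ with the same clocks as $T$, up to additive constants.
\end{pro}

\begin{proof}
We fix distinct $\om,o\in X$ and write $\theta_x=\theta_{x\om}$ for $x\ne\om$. We choose the additive constant in $\theta_o$ arbitrarily, and those in the other $\theta_x$ so that $\theta_x(o)=\theta_o(x)$. For distinct $x,y\notin\{\om,o\}$, identity (\ref{eq:three_term}) for the points $\om,x,y,o$ reads, after a change of sign,
$$\bigl(\theta_x(y)-\theta_x(o)\bigr)+\bigl(\theta_y(o)-\theta_y(x)\bigr)+\bigl(\theta_o(x)-\theta_o(y)\bigr)=0.$$
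Hence $\theta_x(y)=\theta_y(x)$ for all distinct $x,y\ne\om$, and
$$|xy|=\exp\theta_x(y)$$
defines a semi-metric with infinitely remote point $\om$.

Its cross-ratio satisfies $\langle x,\om;z,u\rangle=\theta_x(z)-\theta_x(u)=[x,\om;z,u]$. Both brackets are antisymmetric in each pair and symmetric under the exchange of the pairs. So they agree whenever one of the four points is $\om$. For the remaining 4-tuples,
$$\langle x,y;z,u\rangle=\langle x,y;z,\om\rangle+\langle x,y;\om,u\rangle=[x,y;z,\om]+[x,y;\om,u]=[x,y;z,u].$$
Thus every $\tau_{xy}$ differs from the clock $\theta_{xy}$ by a constant. By Lemma~\ref{lem:monotone_clock}, the M\"obius structure of our semi-metric is monotone. It is unique because the clocks determine the cross-ratios.
\end{proof}

\subsection{The bijection and the automorphism groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maps $\wh T$ and $\wh M$ preserve clocks, so they are mutually inverse by the uniqueness in Propositions~\ref{pro:M_to_T} and \ref{pro:T_to_M}.

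A bijection $f$ of $X$ induces the bijection $\wh f(\{x,y\})=\{f(x),f(y)\}$ of $\ay$, and $\wh f$ determines $f$. The homeomorphisms of $X$ act on $\cM$ and on $\cT$ by transport of structure, carrying clocks to clocks. Hence $\wh T$ commutes with these actions, and any $M\in\cM$ has the same stabilizer $G$ as $T=\wh T(M)$. Each $f\in G$ is an automorphism of $M$, and $\wh f$ is an automorphism of $T$. It remains to show that there are no other automorphisms. We use the fact that a bijection of $X$ preserving separation of events maps open arcs onto open arcs, and so is a homeomorphism.

Let $f$ be an automorphism of $M$. By (M), the separating splitting of four points is the one with the largest product of distances, and this can be read from the cross-ratios. So $f$ preserves separation, and $f\in G$.

Let $g$ be an automorphism of $T$. By (t2), $g(p_x)$ is an infinite family of pairwise intersecting two-point sets. Hence its members have a unique common point $f(x)$. For $x\ne y$ there are $a\in p_x$, $b\in p_y$ with $t(a,b)>0$. Then $g(a)$ and $g(b)$ are disjoint, so $f(x)\ne f(y)$. It follows that $g(\{x,y\})=\{f(x),f(y)\}$, and $f$ is surjective because $g$ is. By (t1), $g$ takes the two non-separating splittings of any four points to non-separating splittings. Thus $f$ preserves separation and is a homeomorphism. Since $g=\wh f$ preserves the timelike lines and the time, $f\in G$.
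\end{proof}

\begin{rem}
Axioms (h5) and (h6) were not used in constructing $\wh M(T)$. As $T$ and $\wh T(\wh M(T))$ have the same timelike lines, these two axioms follow from the others. Schroeder's appendix to \cite{Bu2} shows that one may instead omit (t6).
\end{rem}

\end{document}
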